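\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\s}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Wheeler-DeWitt equation in the whole fiber]{Solving the Wheeler-DeWitt equation of gravity and matter fields in the whole fiber}
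\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Wheeler-DeWitt equation for gravity coupled to quantized matter in the whole fiber of flat metrics $g_{ij}=t^{4/3}\s_{ij}$, $\det\s_{ij}=1$. Gerhardt's product solutions satisfy this equation only at $\s_{ij}=\delta_{ij}$, and only after the Dirac mass term and the Higgs Lagrangian have been modified. We remove both restrictions. For a class of matter Hamiltonians containing the Fock Hamiltonians with arbitrary masses, we prove that every solution is asymptotic, as $t\to0$, to exactly one superposition of the products $t^{-2\pm i\omega}e_{\lam,b}\psi$. Every square integrable superposition occurs, and the correspondence is an isomorphism preserving the Klein-Gordon form. For interacting Yang-Mills, Higgs and Dirac fields on a finite lattice we construct exact solutions with prescribed asymptotics in an explicit range of $\lam$. Both results rest on a two-sided estimate for abstract wave equations which is uniform in time.
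\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Hamiltonian form of general relativity the normal Einstein equation is a constraint, which canonical quantization turns into the Wheeler-DeWitt equation \cite{dewitt}. Gerhardt \cite{G22} studies this equation in a fiber bundle over $\R^3$ whose fibers consist of the positive definite symmetric tensors
\begin{equation}
g_{ij}=t^{\frac43}\s_{ij},\qquad t>0,\quad \s\in M=\{\det\s=1\}=SL(3,\R)/SO(3).
\end{equation}
The fibers carry the DeWitt metric
\begin{equation}\label{dw}
-\tfrac{32}3dt^2+t^2G,\qquad G=\tr(\s^{-1}d\s\,\s^{-1}d\s).
\end{equation}
We regard each fiber element as a constant metric in $\R^3$, so the scalar curvature vanishes. If $H(t,\s)$ is the matter Hamiltonian for this metric, acting in a Hilbert space $\mc F$, then the equation derived in \cite[Section 4]{G22} is
\begin{equation}\label{wdw}
\alpha_N\Big\{\frac3{32}t^{-5}\frac\pa{\pa t}\Big(t^5\frac{\pa u}{\pa t}\Big)-t^{-2}\Delta_Mu\Big\}+2\alpha_N^{-1}\Lambda t^2u+H(t,\s)u=0.
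\end{equation}
Here $u$ has values in $\mc F$, $\alpha_N>0$ is a coupling constant and $\Lambda$ is the cosmological constant.

The main result of \cite{G22} provides solutions
\begin{equation}\label{prod}
u=w(t)\,e_{\lam,b_0}(\s)\,\psi,
\end{equation}
where $e_{\lam,b_0}$ belongs to the Fourier kernel of $M$, $\psi$ is an eigendistribution of the matter Hamiltonian and $w$ solves an ODE. It has two restrictions. First, the Dirac mass term and the Higgs Lagrangian are multiplied by powers of $\det g_{ij}$ in order to achieve $H=t^{-2/3}\tilde H(\s)$. Secondly, \eqref{wdw} is satisfied only on the ray $\s_{ij}=\delta_{ij}$ of the six-dimensional fiber, cf.\ Remark \ref{ansatz}. The subsequent works \cite{G23,Gbook,G25} develop the spectral theory of the temporal equation and extend its solutions past $t=0$. They still evaluate the equation at one metric $\s_{ij}$, and the treatment of the Standard Model keeps the factor $t^{-2/3}$, see \cite[Section 2]{G25}. In the earlier paper \cite{G14}, where the matter fields are finitely many additional fiber coordinates, the equation is treated as a normally hyperbolic equation.

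In this paper we solve \eqref{wdw} for all $(t,\s)$, without modifying the masses, and we classify the solutions. The products turn out to be the asymptotic states of the exact solutions at the big bang. Let $e_{\lam,b}$, $(\lam,b)\in\mathfrak a^*_+\times B$, be the Fourier kernel of $M$, let $\nu$ be the Plancherel measure, and put
\begin{equation}
\mc K=L^2(\mathfrak a_+^*\times B,\nu;\mc F),\qquad \omega_\lam=\big(\tfrac{32}3\abs\lam^2+\tfrac43\big)^{\frac12}.
\end{equation}
For $\psi_\pm\in\mc K$ define
\begin{equation}\label{super}
u_0(t,\s)=\sum_\pm\int t^{-2\pm i\omega_\lam}\,e_{\lam,b}(\s)\,\psi_\pm(\lam,b)\,\frac{d\nu}{\sqrt{2\omega_\lam}}.
\end{equation}
The \emph{admissible} Hamiltonians are defined in Section \ref{S3}. They include the Fock Hamiltonian of any family of massive and massless particles, and an extension to all $\s$ of any relativistic Hamiltonian given at $\s_{ij}=\delta_{ij}$. The Cauchy data at $t=1$ are taken in the Hilbert space $\mc D$ of order $(\frac12,-\frac12)$ defined in \eqref{D}.

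\begin{thm}\label{main}
Let $H$ be admissible and $\Lambda\in\R$.
\begin{enumerate}[\upshape(i)]
\item For all Cauchy data in $\mc D$ the equation \eqref{wdw} has a unique solution $u$ in $(0,\infty)\times M$.
\item For each solution there is exactly one pair $\psi_\pm\in\mc K$ such that the function \eqref{super} satisfies
\begin{equation}\label{asym}
\lim_{t\to0}t^2\norm{u(t)-u_0(t)}_{H^{1/2}(M;\mc F)}=0.
\end{equation}
\item The map $u\mapsto(\psi_+,\psi_-)$ is a bounded linear bijection from $\mc D$ onto $\mc K\oplus\mc K$ with bounded inverse, and for all $t>0$
\begin{equation}\label{charge}
-it^5\big(\spd u{\pa_tu}-\spd{\pa_tu}u\big)=\norm{\psi_+}^2-\norm{\psi_-}^2.
\end{equation}
\end{enumerate}
\end{thm}

Our second result concerns the interacting Yang-Mills, Higgs and Dirac fields with their unmodified Lagrangian, regularized on a finite lattice. Let $p$ be the momentum conjugate to the Higgs field $\Phi$, and let $\kappa=\frac{32}3\alpha_N^{-1}$.

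\begin{thm}\label{lattice}
Let $H$ be the lattice Hamiltonian \eqref{HL} and $\Lambda\in\R$. Then assertion {\upshape(i)} of Theorem \ref{main} holds. Moreover, let $u_0$ be a square integrable superposition, normalized as in \eqref{super}, of the products
\begin{equation}
t^{-2\pm i\omega}e_{\lam,b}(\s)e^{ip\cdot\Phi}\psi,\qquad \omega^2=\omega_\lam^2+\tfrac\kappa2\abs p^2,
\end{equation}
in which only those $(\lam,p)$ occur that satisfy
\begin{equation}\label{sub}
32\abs\lam^2<\tfrac43+\tfrac\kappa2\abs p^2.
\end{equation}
Then there is a solution $u=\mc Tu_0$ of \eqref{wdw} in the whole fiber which satisfies \eqref{asym}. The map $\mc T$ is linear, bounded and bounded from below, and it preserves the Klein-Gordon form.
\end{thm}

We do not claim that $\mc T$ is surjective.

Let us relate these results to other work. Wald \cite{wald} and Higuchi and Wald \cite{HW} proposed to build the physical Hilbert space from the solutions that have positive frequency as the volume tends to zero. This requires the potential to become negligible in that limit, and Theorem \ref{main} establishes the required splitting for \eqref{wdw}. Bianchi I models with a phenomenological matter potential or a scalar field are treated, e.g., in \cite{KKP}, and homogeneous spinors in \cite{DS11}. For the classical counterpart of our Fock model see \cite{rendall}.

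Asymptotic frequency splittings for Klein-Gordon equations are constructed in \cite{DS,GW} when the coefficients converge uniformly in space, and we take the space $\mc D$ from \cite{DS}. That theory does not apply here. The potential $t^2H$ is unbounded in $\s$ for every $t$, and it need not decay along the light cone of \eqref{dw}. In the language of \cite{DHN}, it has null walls. We replace uniform decay by monotonicity, from which we derive the two-sided estimate in Theorem \ref{unif}. The use of a monotone quantity to obtain a space-time bound, and of two such bounds to obtain wave operators, goes back to Kato \cite{kato} and Lavine \cite{lavine}.

\section{Definitions and notations}

Scalar products are antilinear in the first argument. For a Hermitian form $Q$ we write $Q[f]=Q(f,f)$. We shall often use that $\pm Q\le cW$ with $W\ge0$ implies $\abs{Q(f,g)}\le cW[f]^{1/2}W[g]^{1/2}$. All Hilbert spaces are separable.

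The Fourier transform with kernel $e_{\lam,b}$ is a unitary map from $L^2(M)$ onto $L^2(\mathfrak a^*_+\times B,\nu)$, the measure $\nu$ is absolutely continuous, and
\begin{equation}
-\Delta_Me_{\lam,b}=(\abs\lam^2+\abs\rho^2)e_{\lam,b},
\end{equation}
see \cite[Chapter III, \S1]{helgason}. The norms have to be those induced by $G$. Write $\s=ne^yn^*$, where $n$ is unit upper triangular and $y$ is diagonal with trace zero. Then
\begin{equation}
G=\sum_idy_i^2+2\sum_{i<j}e^{y_j-y_i}(n^{-1}dn)_{ij}^2.
\end{equation}
The volume density is a multiple of $e^{y_3-y_1}=e^{-2\rho(y)}$, hence $\abs\rho^2=\frac12$. We use this value instead of the value $1$ in \cite{G22}.

Let $\gamma=\frac3{32}G$ and let $r(\s)$ be the distance from $\delta$ to $\s$ with respect to $\gamma$. If $e^{y_i}$ are the eigenvalues of $\s$, then $r^2=\frac3{32}\sum y_i^2$. Since $\sum y_i=0$ we have $y_i^2\le\frac23\sum_j y_j^2$, and therefore
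\begin{equation}\label{eig}
e^{-\frac83r}\le\s\le e^{\frac83r}.
\end{equation}

We introduce the variables
\begin{equation}
s=-\log t,\qquad v=t^2u,
\end{equation}
and denote $s$-derivatives by a prime. The big bang corresponds to $s=+\infty$. The metric \eqref{dw} is conformal to $-ds^2+\gamma$, and \eqref{wdw} becomes
\begin{equation}\label{veq}
v''+(-\Delta_\gamma-4)v+\kappa t^2Hv+\tfrac{64}3\alpha_N^{-2}\Lambda t^4v=0
\end{equation}
in $\mc H=L^2(M;\mc F)$. The spectral gap of $M$ yields
\begin{equation}\label{gap}
-\Delta_\gamma-4\ge\tfrac{32}3\cdot\tfrac12-4=\tfrac43.
\end{equation}

\section{Matter Hamiltonians}\label{S3}

\begin{definition}\label{adm}
A family $H=H_0+H_1$ is called \emph{admissible} if $H_1(t,\s)$ is self-adjoint, norm continuous and uniformly bounded, and if the operators
\begin{equation}
W(s,\s)=\kappa t^2H_0(t,\s)
\end{equation}
are self-adjoint, nonnegative and reduced by a fixed orthogonal decomposition $\mc F=\bigoplus_j\mc F_j$ with the following properties.
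\begin{enumerate}[\upshape(a)]
\item In each $\mc F_j$ the operators $\pa_s^kW$, $0\le k\le4$, are bounded and norm continuous in $(s,\s)$.
\item There are constants $a,a_1>0$, independent of $j,s,\s$, such that
\begin{equation}\label{mono}
-W'\ge aW,\qquad \pm\pa_s^kW\le a_1W,\quad1\le k\le4.
\end{equation}
\item $W$ is bounded on the light cone: $\sup_\s\norm{W(r(\s),\s)|_{\mc F_j}}<\infty$ for each $j$.
\end{enumerate}
\end{definition}

The operators $W(s,\s)$ need not commute with each other.

\begin{example}\label{fock}
Let $\mc F$ be the Fock space of a family of bosons and fermions with masses $m_\ell\ge0$. We label the modes by their comoving momenta $k=(k_i)$ and let
\begin{equation}
H=\sum_\ell\int\big(m_\ell^2+g^{ij}k_ik_j\big)^{\frac12}a_\ell^*(k)a_\ell(k)\,dk.
\end{equation}
A particle contributes to $\kappa^{-1}W$ the amount
\begin{equation}\label{eps}
\epsilon=\big(e^{-4s}m_\ell^2+e^{-\frac83s}\s^{ij}k_ik_j\big)^{\frac12}.
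\end{equation}
With $\vartheta=e^{-4s}m_\ell^2\epsilon^{-2}\in[0,1]$ we have
\begin{equation}
\epsilon'=-(\tfrac43+\tfrac23\vartheta)\epsilon,\qquad\vartheta'=-\tfrac43\vartheta(1-\vartheta),
\end{equation}
which implies \eqref{mono} with $a=\frac43$. From \eqref{eig} we infer $W(r(\s),\s)\le\kappa H(1,\delta)$. Thus $H$ is admissible, $\mc F_j$ being the spectral subspace of $H(1,\delta)$ for $[j-1,j)$.
\end{example}

\begin{example}\label{rel}
Let $\tilde H$ and $P_i$ be the commuting energy and momentum operators of any relativistic theory, interacting or not, with $\tilde H\ge\abs P$. Put $\mathsf M^2=\tilde H^2-\abs P^2$. The same computation shows that
\begin{equation}
(\mathsf M^2+g^{ij}P_iP_j)^{\frac12}\qquad\text{and}\qquad t^{-\frac23}(\mathsf M^2+\s^{ij}P_iP_j)^{\frac12}
\end{equation}
are admissible. For the second family, the restriction of \eqref{wdw} to $\s_{ij}=\delta_{ij}$ is the equation solved in \cite{G22}.
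\end{example}

\begin{example}\label{dirac}
Consider a Dirac field on a torus with finitely many modes, quantized in a fixed representation of the anticommutation relations. Then $\dim\mc F<\infty$, and the kinetic term is $t^{-2/3}$ times a Hermitian matrix that is linear in the inverse vielbein $\s^{-1/2}$. Let $H_0$ be this term minus its lowest eigenvalue, and let $H_1$ be the unmodified mass term. Then $W'=-\frac43W$, and $\norm W\le Ce^{-\frac43(s-r)}$ by \eqref{eig}. Hence $H$ is admissible. In this example a change of the metric creates particle pairs.
\end{example}

\begin{rem}\label{ansatz}
In Example \ref{fock} let $\psi$ be a state of particles with momenta $k^{(1)},\dots,k^{(N)}$. If \eqref{prod} solves \eqref{wdw} in an open set where it does not vanish, then the sum of the energies \eqref{eps} is locally independent of $\s$. Along a geodesic $\tau\mapsto he^{\tau y}h^*$ with all $y_i\ne0$ each energy is convex in $\tau$, and strictly convex unless $k=0$. Hence all particles are at rest. The restriction to one metric is therefore inherent in the product ansatz.
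\end{rem}

\section{An estimate that is uniform in time}\label{S4}

In this section $\mc H$ is an arbitrary Hilbert space and $L\ge\mu>0$ is self-adjoint. Let $W(s)$, $s\in\R$, be nonnegative forms such that
\begin{equation}
A(s)=L+W(s)
\end{equation}
is closed on a fixed dense subspace $\mc V\subset D(L^{1/2})$. We assume that $W$ is of class $C^3$, as a map into the bounded forms on $\mc V$, and that \eqref{mono} holds for $k\le3$. In particular,
\begin{equation}\label{comp}
W(p)\le e^{a_1\abs{p-q}}W(q).
\end{equation}
Constants $C$ in this section depend only on $\mu,a,a_1$, unless stated otherwise. We consider the equation
\begin{equation}\label{abs}
v''+A(s)v=0.
\end{equation}

For data in $\mc V\times\mc H$ there is a unique solution $v\in C(\mc V)\cap C^1(\mc H)\cap C^2(\mc V^*)$, and it satisfies the energy identity, see \cite[Chapter 3, Section 8]{LM}. We call it a \emph{finite energy solution}. Define
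\begin{equation}
E_1=A[v]+\norm{v'}^2,\qquad E_0=\norm v^2+\norm{A^{-1/2}v'}^2,\qquad z=A^{-1}v'.
\end{equation}
The energy identity is $E_1'=W'[v]$. Differentiating $E_0$ and using $(A^{-1})'=-A^{-1}W'A^{-1}$ gives $E_0'=-W'[z]$. Hence
\begin{equation}\label{en}
aW[v]\le-E_1'\le a_1E_1,\qquad aW[z]\le E_0'\le a_1E_0.
\end{equation}

The norm halfway between $E_0$ and $E_1$ is
\begin{equation}\label{D}
\norm v_s^2=\norm{A(s)^{1/4}v(s)}^2+\norm{A(s)^{-1/4}v'(s)}^2.
\end{equation}
Let $\mc D$ be the completion of $\mc V\times\mc H$ in this norm. By \eqref{comp} and interpolation it does not depend on $s$. By \eqref{en} and interpolation the propagator $U(s_2,s_1)$ extends to $\mc D$ and is locally bounded there. A \emph{solution} is an orbit of this extended propagator, i.e., a limit of finite energy solutions. Note that $E_0(s)\le\mu^{-1/2}\norm v_s^2$.

The Klein-Gordon form
\begin{equation}
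\Omega(v,\tilde v)=\spd v{\tilde v'}-\spd{v'}{\tilde v}
\end{equation}
of two solutions does not depend on $s$, and the norm \eqref{D} is its own dual:
\begin{equation}\label{dual}
\norm v_s=\sup_{\tilde v\neq0}\frac{\abs{\Omega(v,\tilde v)}}{\norm{\tilde v}_s}.
\end{equation}
It suffices to take the supremum over finite energy solutions.

The quantities $E_1$ and $E_0$ are monotone in opposite directions, so interpolation does not bound \eqref{D} for large $s$. Nevertheless the following holds.

\begin{thm}\label{unif}
Every solution of \eqref{abs} satisfies
\begin{equation}
C^{-1}\norm v_{s_1}\le\norm v_{s_2}\le C\norm v_{s_1}\qquad\forall\,s_1,s_2\in\R.
\end{equation}
\end{thm}

We need two lemmas.

\begin{lem}\label{dec}
A finite energy solution can be written as $v=y-z'$, where $y\in C(\mc V)$, $z=A^{-1}v'\in C^1(\mc V)$ and
\begin{equation}
\int_{s_1}^{s_2}\big(W[y]+W[z]\big)\,ds\le CE_0(s_2)\qquad\forall\,s_1\le s_2.
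\end{equation}
\end{lem}

\begin{proof}
We have $z'=-v+y$ with $y=-A^{-1}W'z$. Since $\abs{W'(z,f)}\le a_1W[z]^{1/2}A[f]^{1/2}$ for all $f\in\mc V$, it follows that $W[y]\le A[y]\le a_1^2W[z]$. Now integrate the second relation in \eqref{en}.
\end{proof}

For an interval $I$ and a function $v$ with values in $\mc H$ let
\begin{equation}
\norm v_I^2=\int_I\norm v^2+\int_I\int_I\frac{\norm{v(p)-v(q)}^2}{\abs{p-q}^2}\,dp\,dq
\end{equation}
be the norm of $H^{1/2}(I;\mc H)$. Put $I_s=(s-\frac12,s+\frac12)$ and $\hat I_s=(s-2,s+2)$. Fix a real function $\zeta\in C_c^\infty(I_0)$ with $\int\zeta^2=1$, and let $\zeta_s=\zeta(\cdot-s)$. For arbitrary $f,g\in H^1(I_s;\mc H)$, Plancherel's theorem gives
\begin{equation}\label{avg}
\Big|\int\zeta_s^2\,\Omega(f,g)\Big|=\Big|\int\spd{\zeta_sf}{(\zeta_sg)'}-\spd{(\zeta_sf)'}{\zeta_sg}\Big|\le C\norm f_{I_s}\norm g_{I_s}.
\end{equation}

\begin{lem}\label{loc}
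Finite energy solutions satisfy
\begin{equation}
C^{-1}\norm v_s\le\norm v_{I_s}\le\norm v_{\hat I_s}\le C\norm v_s.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{en}, the squared norms of $v$ in $L^2(\hat I_s;\mc H)$ and $H^1(\hat I_s;\mc H)$ are bounded by $CE_0(s)$ and $CE_1(s)$, respectively. Interpolation gives the last inequality. If $\tilde v$ is another finite energy solution, then \eqref{avg} and the last inequality imply $\abs{\Omega(v,\tilde v)}\le C\norm v_{I_s}\norm{\tilde v}_s$. The first inequality now follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
We may assume that $v$ has finite energy and that $s_1\le s_2$. We shall construct a quantity which is comparable to $\norm v_s^2$ and is conserved, in both cases up to errors of size $E_0$.

(i) Let $p=S+\theta$, $q=S-\theta$ and
\begin{equation}
\Gamma(S,\theta)=\re\spd{v(p)}{v(q)}.
\end{equation}
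This function is of class $C^2$ and even in $\theta$. Since $\pa_S\pa_\theta=\pa_p^2-\pa_q^2$ and $A(p)-A(q)=W(p)-W(q)$, we have
\begin{equation}\label{mixed}
\pa_S\pa_\theta\Gamma=-2\theta\re Q\big(v(p),v(q)\big),\qquad Q=\int_0^1W'\big(q+\tau(p-q)\big)\,d\tau.
\end{equation}
Choose a smooth even function $\varphi$ with support in $[-1,1]$ which equals $1$ in $[-\frac12,\frac12]$ and is nonincreasing in $[0,1]$. Choose also a smooth $\chi\ge0$ with support in $[-1,1]$ and integral $1$ which is positive in $[-\frac12,\frac12]$. Define
\begin{equation}
Z(S)=-\int\frac{\varphi(\theta)}\theta\,\pa_\theta\Gamma\,d\theta,\qquad\bar Z(s)=\int\chi(S-s)Z(S)\,dS.
\end{equation}

(ii) We claim that
\begin{equation}\label{Zequiv}
\bar Z(s)\le C\norm v_s^2,\qquad\norm v_s^2\le C\bar Z(s)+C'E_0(s).
\end{equation}
The weight $\varpi=-(\varphi/\theta)'$ satisfies $0\le\varpi\le C\theta^{-2}$, and $\varpi=\theta^{-2}$ for $\abs\theta\le\frac12$. Since $\Gamma(S,0)-\Gamma(S,\theta)=O(\theta^2)$, we may integrate by parts. With $n=\norm v^2$ we obtain
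\begin{equation}
\begin{aligned}
Z(S)&=\int\varpi\,\big(\Gamma(S,0)-\Gamma(S,\theta)\big)\,d\theta\\
&=\tfrac12\int\varpi\,\norm{v(p)-v(q)}^2d\theta-\tfrac12\int\varpi\,\big(n(p)+n(q)-2n(S)\big)\,d\theta.
\end{aligned}
\end{equation}
Integrate against $\chi(S-s)$. In the second term the second difference can be moved to $\chi$, where it is $O(\theta^2)$. Hence this term contributes at most $C\int_{\hat I_s}n\le CE_0(s)$ in absolute value. The contribution of the first term is at most $C\norm v^2_{\hat I_s}$ and at least $C^{-1}(\norm v_{I_s}^2-\int_{I_s}n)$. Thus \eqref{Zequiv} follows from Lemma \ref{loc}.

(iii) Next we prove
\begin{equation}\label{Zcons}
\abs{\bar Z(s_2)-\bar Z(s_1)}\le CE_0(s_2).
\end{equation}
Let $\eta$ be the compactly supported function with $\eta'=\chi(\cdot-s_1)-\chi(\cdot-s_2)$. It satisfies $0\le\eta\le1$. From \eqref{mixed} and $dp\,dq=2\,dS\,d\theta$ we deduce
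\begin{equation}\label{Kint}
\bar Z(s_2)-\bar Z(s_1)=\int\eta Z'\,dS=\re\iint K\big(v(p),v(q)\big)\,dp\,dq,
\end{equation}
where $K=\eta(S)\varphi(\theta)Q$. In the support of $K$ we have $\abs{p-q}\le2$ and $p,q\in[s_1-2,s_2+2]$. By \eqref{mono} and \eqref{comp},
\begin{equation}
\abs{\pa_p^i\pa_q^jK(f,g)}\le CW(p)[f]^{\frac12}W(q)[g]^{\frac12},\qquad i,j\in\{0,1\}.
\end{equation}
Insert $v=y-z'$ in both arguments of \eqref{Kint} and integrate by parts. The integrand becomes
\begin{equation}
K(y,y)+\pa_pK(z,y)+\pa_qK(y,z)+\pa_p\pa_qK(z,z).
\end{equation}
Therefore, by Lemma \ref{dec} and \eqref{en}, the integral is bounded by
\begin{equation}
C\int_{s_1-2}^{s_2+2}\big(W[y]+W[z]\big)\le CE_0(s_2+2)\le CE_0(s_2).
\end{equation}

(iv) Since $E_0$ is nondecreasing, \eqref{Zequiv} and \eqref{Zcons} yield
\begin{equation}
\norm v_{s_1}^2\le C\bar Z(s_2)+C'E_0(s_2)\le C''\norm v_{s_2}^2.
\end{equation}
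The reverse inequality follows by applying this estimate to $\tilde v$ in \eqref{dual}:
\begin{equation}
\abs{\Omega(v,\tilde v)}\le\norm v_{s_1}\norm{\tilde v}_{s_1}\le C\norm v_{s_1}\norm{\tilde v}_{s_2}.\qedhere
\end{equation}
\end{proof}

The cosmological constant and the terms without a sign are handled by the next lemma.

\begin{lem}\label{pert}
Let $Y(s):\mc V\to\mc H$ be bounded, symmetric and strongly continuous in $s$, and assume $\int_0^\infty\norm{YA^{-1/2}}\,ds<\infty$. Then
\begin{equation}\label{Yeq}
\hat v''+A\hat v+Y\hat v=0
\end{equation}
has a unique solution for all data in $\mc D$. There is an isomorphism $\hat v\mapsto v$ onto the solutions of \eqref{abs} which preserves $\Omega$ and satisfies $\norm{\hat v-v}_s\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
By symmetry and interpolation, $\norm{A^{-1/4}YA^{-1/4}}\le\norm{YA^{-1/2}}$. In view of Duhamel's formula, \eqref{Yeq} is a linear ODE in $\mc D$ for $\mathbf x(s)=U(0,s)(\hat v(s),\hat v'(s))$. Its coefficient is strongly continuous and, by Theorem \ref{unif}, has integrable norm on $[0,\infty)$. Hence the propagator of this ODE and its inverse converge in norm as $s\to\infty$. Let $v$ be the solution of \eqref{abs} with data $\mathbf x(\infty)$. Then $\norm{\hat v-v}_s\to0$ by Theorem \ref{unif}. Both equations conserve $\Omega$, so the isomorphism preserves it.
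\end{proof}

\section{The solutions near the big bang}

Let $H$ be admissible. We write \eqref{veq} in the form \eqref{Yeq} with
\begin{equation}
L=-\Delta_\gamma-4,\qquad W(s)[f]=\int_M\spd f{W(s,\s)f},
\end{equation}
\begin{equation}
Y=\kappa e^{-2s}H_1+\tfrac{64}3\alpha_N^{-2}\Lambda e^{-4s}.
\end{equation}
The form domain $\mc V$ consists of the $f\in H^1(M;\mc F)$ with $W(0)[f]<\infty$. The assumptions of Section \ref{S4} hold with $\mu=\frac43$; the bound on $\pa_s^4W$ ensures that $W$ is of class $C^3$ in norm. This proves Theorem \ref{main}\,(i). In view of Lemma \ref{pert} and the Heinz inequality
\begin{equation}\label{heinz}
\norm{L^{1/4}f}\le\norm{A(s)^{1/4}f},
\end{equation}
it suffices to prove (ii) and (iii) for $Y=0$.

Let $\mc C$ be the space of smooth, compactly supported functions on $M$ with values in a finite sum of the $\mc F_j$. Projecting, cutting off and mollifying shows that $\mc C$ is dense in $\mc V$. Hence $\mc C\times\mc C$ is dense in $\mc D$.

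We call the solutions of $w''+Lw=0$ \emph{free}. Their conserved norm \eqref{D} and energy are denoted by $\norm w_\fr$ and $E_\fr(w)$. By the Fourier transform, the free solutions are exactly the functions $w=t^2u_0$ with $u_0$ as in \eqref{super}, and
\begin{equation}\label{freenorm}
\norm w_\fr^2=\norm{\psi_+}^2+\norm{\psi_-}^2,\qquad i\,\Omega(w,w)=\norm{\psi_+}^2-\norm{\psi_-}^2.
\end{equation}
Since $\omega_\lam^2\ge\frac43$, the mixed terms in $\norm{L^{1/4}w(s)}^2$ have mean value zero, so that
\begin{equation}\label{mean}
\norm w_\fr^2=\lim_{T\to\infty}\frac2T\int_0^T\norm{L^{1/4}w(s)}^2\,ds.
\end{equation}

The next lemma uses the spectral gap of $M$ to control free solutions on light cones.

\begin{lem}\label{flux}
Let $w$ be a free solution of finite energy with values in a finite sum of the $\mc F_j$, and let $R\ge0$. Then
\begin{equation}
\int_0^\infty\!\!\int_{\{r\le s+R\}}\spd w{W(s,\s)w}\,d\s\,ds\le cE_\fr(w),
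\end{equation}
where $c$ depends on $R$ and on the finite sum but not on $w$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that the data of $w$ belong to $\mc C$. Then $w$ is smooth and has compact support on bounded time intervals. The densities
\begin{equation}
e=\abs{w'}^2+\abs{\nabla w}^2-4\abs w^2,\qquad\mathbf j=2\re\spd{w'}{\nabla w}
\end{equation}
satisfy $e'=\operatorname{div}\mathbf j$. Let $h$ be a bounded Lipschitz function on $M$ with $\abs{\nabla h}\le1$, and let $\tilde w(\s)=w(h(\s),\s)$. We apply the divergence theorem between $\{s=0\}$ and the graph of $h$ and obtain
\begin{equation}
\begin{aligned}
E_\fr(w)&=\int_M(e+\nabla h\cdot\mathbf j)\big|_{s=h}\\
&=\int_M\abs{\nabla\tilde w}^2-4\abs{\tilde w}^2+(1-\abs{\nabla h}^2)\abs{w'}^2\big|_{s=h}\ge\tfrac43\int_M\abs{\tilde w}^2,
\end{aligned}
\end{equation}
where we used \eqref{gap} for the compactly supported function $\tilde w$. Choosing $h=\min(r+q,T)$ and letting $T\to\infty$ gives
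\begin{equation}\label{cone}
\int_M\abs{w(r(\s)+q,\s)}^2\,d\s\le\tfrac34E_\fr(w)\qquad\forall\,q\in\R.
\end{equation}
On the finite sum in question, (b) and (c) of Definition \ref{adm} imply
\begin{equation}
\norm{W(r(\s)+q,\s)}\le c\max(e^{-aq},e^{-a_1q}).
\end{equation}
The lemma follows by integrating over $q\ge-R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\upshape(ii)} and {\upshape(iii)}]
\emph{Step 1: data in $\mc C\times\mc C$.} Let $v$ solve \eqref{abs} with such data, supported in $\{r\le R\}$. Then $v$ has values in a finite sum of the $\mc F_j$, and $v(s)$ is supported in $\{r\le s+R\}$ for $s\ge0$. To see the latter for $s\le T$, cut off $W$ outside $\{r\le T+R+1\}$, which makes it bounded, and iterate Duhamel's formula for the free equation. All iterates have the stated support. Their limit therefore solves \eqref{abs} and equals $v$.

If $w$ is a free solution of finite energy, then
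\begin{equation}\label{deriv}
\frac d{ds}\Omega(v,w)=W(v,w).
\end{equation}
Lemma \ref{flux}, applied to the projection of $w$ onto the finite sum, yields
\begin{equation}
\Big|\Omega(v,w)\big|_{s_1}^{s_2}\Big|\le c\Big(\int_{s_1}^\infty W[v]\,ds\Big)^{\frac12}E_\fr(w)^{\frac12},\qquad0\le s_1\le s_2.
\end{equation}
The integral tends to zero as $s_1\to\infty$, by \eqref{en}. Let $U_\fr$ be the free propagator. Taking the supremum over $w$, we see that $U_\fr(0,s)(v(s),v'(s))$ converges in $L^2\times H^{-1}$. It is bounded in $H^1\times L^2$, because $L\le A$ and $E_1$ is nonincreasing. Hence it converges in $H^{1/2}\times H^{-1/2}$.

Let $\mc Sv$ be the free solution whose data are this limit. Then
\begin{equation}\label{S}
\lim_{s\to\infty}\norm{L^{1/4}(v-\mc Sv)(s)}=0,\qquad\Omega(\mc Sv,\mc S\tilde v)=\Omega(v,\tilde v)
\end{equation}
for all $v,\tilde v$ with data in $\mc C\times\mc C$.

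\emph{Step 2: arbitrary data.} Combining \eqref{mean}, \eqref{S}, \eqref{heinz} and Theorem \ref{unif} we obtain
\begin{equation}
\norm{\mc Sv}_\fr^2\le2\limsup_{s\to\infty}\norm{L^{1/4}v(s)}^2\le C\norm v_0^2.
\end{equation}
Thus $\mc S$ extends continuously to $\mc D$. Since $\norm{L^{1/4}(v-\mc Sv)(s)}\le C\norm v_0$ for all $s$, both relations in \eqref{S} remain valid for the extension. The first one is \eqref{asym}, and by \eqref{mean} it determines $\mc Sv$ uniquely. The second one, together with \eqref{freenorm}, gives \eqref{charge}. It also implies, by \eqref{dual}, that
\begin{equation}
\norm v_0\le\norm{\mc S}\,\norm{\mc Sv}_\fr.
\end{equation}
Hence $\mc S$ is injective and has closed range.

\emph{Step 3: surjectivity.} It remains to show that the range contains every free solution $w$ with data in $\mc C\times\mc C$. Such a $w$ and its derivative $w'$ are both free solutions of finite energy, supported in a set $\{r\le s+R\}$ for $s\ge0$. By Lemma \ref{flux},
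\begin{equation}\label{wint}
\int_0^\infty\big(W[w]+W[w']\big)\,ds<\infty.
\end{equation}
The function $W[w]$ and its derivative are then integrable, so $W[w]\to0$ as $s\to\infty$.

Let $w^T$ be the solution of \eqref{abs} which has the same Cauchy data as $w$ at $s=T$, and let $v$ be any finite energy solution of \eqref{abs}. The identity \eqref{deriv} holds again. Inserting $v=y-z'$ from Lemma \ref{dec} we get
\begin{equation}
\begin{aligned}
\Omega(v,w^{T_2}-w^{T_1})&=\int_{T_1}^{T_2}W(v,w)\\
&=\int_{T_1}^{T_2}\big(W(y,w)+W'(z,w)+W(z,w')\big)-W(z,w)\Big|_{T_1}^{T_2}.
\end{aligned}
\end{equation}
By Theorem \ref{unif} we have $W[z]\le E_0(s)\le C\norm v_0^2$ for all $s$. Hence Lemma \ref{dec} gives $\int_0^\infty(W[y]+W[z])\le C\norm v_0^2$. Using \eqref{dual} we conclude, for $0\le T_1\le T_2$,
\begin{equation}
\norm{w^{T_2}-w^{T_1}}_0^2\le C\int_{T_1}^\infty\big(W[w]+W[w']\big)+C\sup_{s\ge T_1}W[w].
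\end{equation}
The right-hand side tends to zero as $T_1\to\infty$, so $w^T$ converges to a solution $v^\infty$. Finally,
\begin{equation}
\norm{L^{1/4}(v^\infty-w)(T)}\le\norm{v^\infty-w^T}_T\le C\norm{v^\infty-w^T}_0\to0,
\end{equation}
i.e., $\mc Sv^\infty=w$.
\end{proof}

\begin{cor}\label{blow}
Under the assumptions of Theorem \ref{main} let $u\ne0$ be a solution. Then
\begin{equation}
\lim_{\varepsilon\to0}\frac1{\abs{\log\varepsilon}}\int_\varepsilon^1t^4\norm{u(t)}^2_{L^2(M;\mc F)}\frac{dt}t=\sum_\pm\int\frac{\abs{\psi_\pm}^2}{2\omega_\lam}\,d\nu>0,
\end{equation}
whereas $t^2\norm{u(t)}_{L^2(M';\mc F)}\to0$ as $t\to0$ for every compact set $M'\subset M$.
\end{cor}

\begin{proof}
By \eqref{asym} we may replace $u$ by $u_0$. The first assertion then follows as in \eqref{mean}. For the second one we may assume, by density, that $\psi_\pm$ have values in a finite-dimensional subspace of $\mc F$. Then $1_{M'}L^{-1/4}$ is compact, and $e^{\pm is\sqrt L}$ converges weakly to zero because the spectrum of $L$ is absolutely continuous.
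\end{proof}

\section{Interacting fields on a lattice}

We use the Hamiltonian lattice regularization of Kogut and Susskind \cite{KS} on $(\mathbb Z/N\mathbb Z)^3$. The variables are the link matrices $U_i(x)$ in a compact group of unitary matrices, a Higgs field $\Phi(x)$ in an orthogonal representation, and finitely many fermionic modes. Let $\mc F$ be the space of gauge invariant square integrable functions of $(U,\Phi)$ with values in the finite-dimensional fermionic Fock space. This space does not depend on the metric.

Let $\mathsf E^i(x)$ be the generators of the left translations of $U_i(x)$. Let $1+\mathsf B^i(x)$ be the holonomy of the oriented plaquette based at $x$ and normal to the direction $i$. Put $D_i\Phi(x)=U_i(x)\Phi(x+e_i)-\Phi(x)$. Omitting positive coupling constants, we define the nonnegative forms
\begin{equation}
\begin{aligned}
H_{YM}(\s)&=\tfrac12\sum_x\s_{ij}\big(\mathsf E^i\cdot\mathsf E^j+\re\tr\mathsf B^{i*}\mathsf B^j\big),\\
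H_\nabla(\s)&=\tfrac12\sum_x\s^{ij}D_i\Phi\cdot D_j\Phi,\qquad V=\sum_x\big(\abs{\Phi(x)}^2-\Phi_0^2\big)^2,\\
H_D(\s)&=\sum_{k,l}(\s^{-1/2})_{kl}\mathsf D^{kl}-\mathsf e(\s).
\end{aligned}
\end{equation}
Here the $\mathsf D^{kl}$ are the hopping terms of the Dirac operator. We only use that they are gauge invariant Hermitian matrices depending smoothly on $U$. The number $\mathsf e(\s)$ is the bottom of the spectrum of the sum preceding it. Subtracting it is our normal ordering, and corresponds to the nonnegativity of the matter energy in \cite{G22}. Finally, let $H_m$ consist of the mass and Yukawa terms, a gauge invariant Hermitian matrix which is affine in $\Phi$.

With the powers of $t$ obtained in \cite[Section 4]{G22} \emph{before} the Lagrangian is modified, the Hamiltonian is
\begin{equation}\label{HL}
H=t^{-\frac23}(H_{YM}+H_D)+\tfrac12t^{-2}\abs p^2+t^{\frac23}H_\nabla+t^2V+H_m,\qquad p=-i\nabla_\Phi.
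\end{equation}
Thus \eqref{veq} has the form \eqref{Yeq} with
\begin{equation}
\begin{aligned}
L&=-\Delta_\gamma-4+\tfrac\kappa2\abs p^2,\\
W&=\kappa\big(e^{-\frac43s}(H_{YM}+H_D)+e^{-\frac83s}H_\nabla+e^{-4s}V\big),\\
Y&=\kappa e^{-2s}H_m+\tfrac{64}3\alpha_N^{-2}\Lambda e^{-4s}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{lattice}]
The form $A=L+W$ is a sum of closed nonnegative forms with exponential coefficients. Hence the assumptions of Section \ref{S4} hold with $\mu=a=\frac43$. For $s\ge0$ we have
\begin{equation}
e^{-2s}\abs\Phi^2\le1+e^{-4s}\abs\Phi^4\le CA,
\end{equation}
and therefore $\norm{YA^{-1/2}}\le Ce^{-s}$. Lemma \ref{pert} solves the Cauchy problem and allows us to assume $Y=0$. From now on constants may depend on the model.

\emph{Step 1: localization of free solutions.} Let $P=-\Delta_\gamma-\frac{16}3\ge0$ and
\begin{equation}
\omega(\xi,p)=\big(\xi^2+\tfrac43+\tfrac\kappa2\abs p^2\big)^{\frac12},
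\end{equation}
so that $L=\omega(\sqrt P,p)^2$. Since $\xi^2=\frac{32}3\abs\lam^2$, condition \eqref{sub} means that $\abs{\pa_\xi\omega}=\abs\xi/\omega<\frac12$. The free solutions with spectral support in this region form a closed space $\mc N$. A dense subspace is spanned by the functions
\begin{equation}\label{test}
w(s)=F_s(\sqrt P,p)(f\otimes\psi),\qquad F_s=\phi(\xi,\abs p^2)e^{\pm is\omega}.
\end{equation}
Here $\phi$ is smooth, even in $\xi$ and compactly supported in the region, $f\in C_c^\infty(M)$, and $\psi\in\mc F$ is smooth in $U$ and a Schwartz function of $\Phi$.

Choose $\beta_1<\beta_2<\beta_3<\frac12$ such that $\abs{\pa_\xi\omega}<\beta_1$ on the support of $\phi$. Following \cite{CGT} we write
\begin{equation}
F_s(\sqrt P,p)=\frac1{2\pi}\int\hat F_s(\tau,p)\cos(\tau\sqrt P)\,d\tau.
\end{equation}
The operator $\cos(\tau\sqrt P)$ is a contraction which enlarges supports by at most $\abs\tau$. If $f$ is supported in $\{r\le R\}$, then only $\abs\tau\ge\beta_1s-R$ contributes in $\{r\ge\beta_1s\}$. For these $\tau$ and large $s$ the phase of $\hat F_s$ is not stationary, so $\abs{\hat F_s}\le C_k(s+\abs\tau)^{-k}$ for all $k$, uniformly in $p$. Hence the $L^2$ norm of $w(s)$ over $\{r\ge\beta_1s\}$ decays faster than any power of $s$.

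The functions $w'$, $\Delta_\gamma w$ and $\abs p^2w$ are again of the form \eqref{test}, so they have the same decay. An integration by parts with a cutoff function gives this decay also for $\nabla w$ in $\{r\ge\beta_2s\}$.

\emph{Step 2: construction of the solution.} Let $J=j(r/s)$, $s\ge1$, where $j$ is smooth, equals $1$ in $[0,\beta_2]$ and vanishes in $[\beta_3,\infty)$. Then
\begin{equation}
g:=(\pa_s^2+A)(Jw)=[\pa_s^2-\Delta_\gamma,J]w+WJw.
\end{equation}
The commutator has bounded coefficients and is supported in $\{r\ge\beta_2s\}$, so the first term decays rapidly by Step 1.

By \eqref{eig}, $W$ is an operator of second order in $U$ whose coefficients are bounded by
\begin{equation}
Ce^{-\frac43(s-2r)}(1+\abs\Phi^4),\qquad s\ge0.
\end{equation}
Derivatives in $U$ commute with $F_s$. Multiplication by $\Phi$ acts as $i\nabla_p$ and produces at most one factor $s$. Therefore
\begin{equation}
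\norm{WJw}\le Cs^4e^{-\frac43(1-2\beta_3)s},
\end{equation}
and $\norm g$ is integrable. By Duhamel's formula and Theorem \ref{unif}, the data $U(0,s)(Jw,(Jw)')$ converge in $\mc D$. The solution $\mc Tw$ of \eqref{abs} defined by the limit satisfies
\begin{equation}\label{cook}
\norm{\mc Tw-Jw}_s\le C\int_s^\infty\norm g\to0.
\end{equation}
The same construction applies to finite sums of functions \eqref{test}. By Step 1, $(1-J)w$ tends to zero in the free energy norm. Using \eqref{heinz} we infer
\begin{equation}\label{T}
\lim_{s\to\infty}\norm{L^{1/4}(\mc Tw-w)(s)}=0,\qquad\Omega(\mc Tw,\mc T\tilde w)=\Omega(w,\tilde w).
\end{equation}

\emph{Step 3: extension to $\mc N$.} Let $v$ be a finite energy solution of \eqref{abs}. From \eqref{cook}, \eqref{avg}, Lemma \ref{loc} and Theorem \ref{unif} we deduce
\begin{equation}
\Omega(\mc Tw,v)=\lim_{s\to\infty}\int\zeta_s^2\,\Omega(Jw,v)=\lim_{s\to\infty}\int\zeta_s^2\,\Omega(w,v).
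\end{equation}
Thus $\mc Tw$ does not depend on $J$ and is linear in $w$. Applying \eqref{avg} again, and Lemma \ref{loc} to both equations, we obtain
\begin{equation}
\abs{\Omega(\mc Tw,v)}\le C\norm w_\fr\norm v_0.
\end{equation}
By \eqref{dual}, $\mc T$ is bounded and extends to $\mc N$. The relations \eqref{T} persist by Theorem \ref{unif}, and the first one implies \eqref{asym}. Since $\mc N$ is defined by a spectral projection commuting with $L$, the free version of \eqref{dual} holds within $\mc N$. The second relation in \eqref{T} then gives $\norm w_\fr\le\norm{\mc T}\norm{\mc Tw}_0$.
\end{proof}

\begin{rem}
In the region $r\le\beta_3s$ all eigenvalues of $g_{ij}$ tend to zero, by \eqref{eig}. The solutions in Theorem \ref{lattice} thus correspond to Kasner behaviour with three positive exponents, for which the electric and magnetic walls are classically negligible, cf.\ \cite{DHN}.
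\end{rem}

\section{Conclusions}

For admissible matter the Wheeler-DeWitt equation can be solved in the whole fiber with unmodified masses, and its solutions are completely labelled by their behaviour at the big bang. The solutions with $\psi_-=0$ form a closed subspace of $\mc D$. By \eqref{charge}, the Klein-Gordon form makes it a Hilbert space which is unitarily equivalent to $\mc K$. This is a Hilbert space of the kind proposed in \cite{wald,HW}.

The temporal eigenfunctions found in \cite{G22} for $\Lambda=0$ are $t^{-2}$ times Bessel functions of order $\pm\frac32i\omega_\lam$ in the variable $t^{2/3}$, once $\abs\rho^2$ is normalized as above. They behave like multiples of $t^{-2\pm i\omega_\lam}$ as $t\to0$. Hence the products of \cite{G22} describe the exact solutions to leading order, provided all $b\in B$ are admitted. By Corollary \ref{blow} every nontrivial solution grows like $t^{-2}$ in the mean, but $t^2u$ leaves every compact set of metrics $\s_{ij}$. The big bang is therefore anisotropic, and its asymptotic norm cannot be seen near $\s_{ij}=\delta_{ij}$.

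\begin{rem}
Let us state the limits of these results. We only consider constant metrics and, as in \cite{G22}, only the Hamilton constraint. In Examples \ref{fock} and \ref{rel} the matter spaces of different metrics are identified by means of the comoving momenta. This is a choice of quantization, and it disregards pair creation. Example \ref{dirac} and the lattice model need no such identification, but they contain a cutoff. For the interacting lattice model we have proved neither completeness nor the existence of a continuum limit.
\end{rem}

\end{document}
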